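\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref,enumerate}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\dkl}{d_{\textsc{kl}}}
\newcommand{\vkl}{V_{\textsc{kl}}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\bdtv}{\bar d_{\textsc{tv}}}
\newcommand{\bdkl}{\bar d_{\textsc{kl}}}
\newcommand{\bvkl}{\bar V_{\textsc{kl}}}
\newcommand{\btmix}{\bar t_{\textsc{mix}}}

\title{Varentropy measures the mixing window}
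\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salez showed that his varentropy criterion characterizes cutoff for Markov chains which are sparse, expanding and have symmetric support. We replace this equivalence by a two-sided inequality, valid for every finite chain and every initial law. It compares the square root of the varentropy with the mean-square width of the mixing window, up to a factor $\kappa$ which measures how fast the chain can lose information. On every transitive chain, $\kappa$ is the optimal factor up to a universal constant. As a consequence, the equivalence holds for all expanding chains with bounded one-step entropy, with no condition on the support or on the smallest transition probability. We obtain similar characterizations for spectral expanders of growing degree, and for all transitive chains whose mixing time has the order of its spectral upper bound. Finally, we show that the criterion is not necessary in general: when $\kappa$ is allowed to diverge, however slowly, a chain with cutoff and a chain without it can have asymptotically the same entropy and varentropy throughout their mixing windows.
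\end{abstract}

\section{Introduction}

Many large Markov chains stay far from equilibrium for a long time, and then mix within a comparatively short period. Salez \cite{SalezJEMS} proposed to explain this \emph{cutoff phenomenon} by the concentration of information, and proved in \cite{SalezAHL} that the explanation is exact on sparse expanders. The present paper asks how far, and how precisely, it remains exact. We refer to \cite[Chapter 18]{LP} and \cite{SalezNotes} for background.

\subsection{The cutoff phenomenon}

Let $K$ be an irreducible stochastic matrix on a finite set $\cX$ with $|\cX|\ge 2$. We write $\pi$ for its stationary law, and $(X_t)_{t\ge0}$ for the Markov process with semi-group $P_t:=e^{t(K-\Id)}$. Given an initial law $\mu$, we set $\dtv^\mu(t):=\dtv(\mu P_t,\pi)$. The \emph{mixing time} with precision $\varepsilon\in(0,1)$ is
\[
\tmix(\varepsilon):=\min\{t\ge0\colon \dtv(t)\le\varepsilon\},\qquad\text{where}\qquad \dtv(t):=\max_{o\in\cX}\dtv^{\delta_o}(t),
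\]
and we abbreviate $\tmix:=\tmix(1/4)$. Asymptotic statements refer to a sequence $(K_n)_{n\ge1}$ of such matrices with $|\cX_n|\to\infty$, the index $n$ being often omitted. We write $a\ll b$ when $a/b\to0$, and $a\asymp b$ when $a/b$ is bounded away from $0$ and $\infty$.

\begin{definition}[Cutoff]
We say that $(K_n)_{n\ge1}$ exhibits cutoff if $\tmix(\varepsilon')/\tmix(\varepsilon)\to1$ for all $\varepsilon,\varepsilon'\in(0,1)$.
\end{definition}

Since the first examples were found in card shuffling \cite{DS,AD}, a central problem has been to characterize this behavior without computing the mixing time.

\subsection{The varentropy criterion}

The \emph{information content} at time $t$ of the chain started from $\mu$ is the random variable
\[
I_t:=\log f_t(X_t),\qquad\text{where}\qquad f_t:=\frac{\mu P_t}{\pi}.
\]
Its mean $\dkl^\mu(t)$ is the relative entropy, and its variance $\vkl^\mu(t)$ is the \emph{varentropy}. As above, $\dkl(t)$ and $\vkl(t)$ denote the maxima over deterministic initial states. Let $K^\star(y,x):=\pi(x)K(x,y)/\pi(y)$ be the adjoint of $K$, and let $\gamma$ be the \emph{Poincar\'e constant}, that is, the spectral gap of $(K+K^\star)/2$.

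\begin{theorem}[Varentropy criterion {\cite[Theorem 5]{SalezJEMS}}]\label{th:old1}
For $\varepsilon\in(0,1/2)$, we have
\[
\tmix(\varepsilon)-\tmix(1-\varepsilon)\le\frac{2}{\gamma\varepsilon^2}\left(1+\sqrt{\vkl(\tmix(1-\varepsilon))}\right).
\]
In particular, cutoff occurs whenever
\begin{equation}\label{VC}
\forall\varepsilon\in(0,1),\qquad \gamma\,\tmix(\varepsilon)\gg 1+\sqrt{\vkl(\tmix(\varepsilon))}.
\end{equation}
\end{theorem}

Let $\delta$ be the smallest non-zero entry of $K$, and say that $K$ has \emph{symmetric support} if $K(x,y)>0$ implies $K(y,x)>0$. Our starting point is the following converse.

\begin{theorem}[Sharpness on sparse expanders \cite{SalezAHL}]\label{th:old2}
If the supports are symmetric and both $\delta$ and $\gamma$ are bounded away from $0$, then cutoff is equivalent to \eqref{VC}.
\end{theorem}

The sufficient side of the theory has since developed considerably. Varentropy has been estimated for conjugacy-invariant walks \cite{HHPS}, non-negatively curved chains \cite{PS25} and abelian walks \cite{BHS}. Okamura \cite{Okamura} relaxed the support condition in the curvature criterion of \cite{SalezJEMS}, and Pedrotti and Salez \cite{PS26} bounded the window in terms of a local Poincar\'e constant. On the necessary side, we know of no general improvement of Theorem \ref{th:old2}. That theorem leaves two questions open: can the inequality in Theorem \ref{th:old1} itself be reversed, and are the three assumptions needed?

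\subsection{Main results}

Varentropy is a second moment, so we compare it with a second moment of the mixing profile. The \emph{mean-square width} of the part of the window that lies after time $t$ is
\[
w^\mu(t):=\left(\int_0^\infty 2s\,\dtv^\mu(t+s)\dd s\right)^{1/2}.
\]
Thus $w^\mu(t)$ is the $L^2$ norm of $(\tau-t)_+$, where $\tau$ has tail distribution function $\dtv^\mu$. The comparison involves the following parameter.

\begin{definition}[Information loss]
For $s\ge0$, let $m(s)$ be the smallest $a\ge0$ such that
\[
\forall x\in\cX,\qquad \PP_x\left(\log\frac{1}{P_s^\star(X_s,X_0)}\le a\right)\ge\frac12 .
\]
The \emph{loss ratio} of the chain is
\[
\kappa:=\sup_{s\ge0}\frac{1+m(s)}{1+\gamma s}\ \ge\ 1.
\]
\end{definition}

In words, $m(s)$ is the median amount of information needed to recover $X_0$ from $X_s$. It is easily controlled by the \emph{one-step entropy}
\[
h:=\max_{x\in\cX}\sum_{y\colon K(x,y)>0}K(x,y)\log\frac{1}{K^\star(y,x)}.
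\]
Indeed, we will see in Lemma \ref{lm:loss} that $\kappa\le 6(1+h)/\gamma$, and that $h\le2\log(1/\delta)$ when the support is symmetric. In particular, $\kappa$ is bounded in the setting of Theorem \ref{th:old2}.

\begin{theorem}[Two-sided estimate]\label{th:two}
For every chain, every initial law $\mu$ and every $t\ge0$,
\begin{equation}\label{two}
\frac{\sqrt{1-\dtv^\mu(t)}}{5}\ \le\ \frac{1+\sqrt{\vkl^\mu(t)}}{1+\gamma\,w^\mu(t)}\ \le\ 3\kappa,
\end{equation}
and also $\sqrt{\vkl^\mu(t)}\le 4+4(1+h)\,w^\mu(t)$. If $K$ is transitive, then the supremum over $(\mu,t)$ of the ratio in \eqref{two} is at least $\kappa/12$.
\end{theorem}

Here, \emph{transitive} means that the permutations of $\cX$ preserving $K$ act transitively. Since $\dtv^\mu(t+s)\le (w^\mu(t)/s)^2$, the left inequality in \eqref{two} is a variant of Theorem \ref{th:old1}. The new content is the reverse inequality and its optimality. When $\kappa$ is bounded, we obtain
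\[
1+\sqrt{\vkl^\mu(t)}\ \asymp\ 1+\gamma\, w^\mu(t)
\]
as soon as $\dtv^\mu(t)$ is bounded away from $1$. So varentropy gives the order of the mean-square width at every scale, whereas Theorem \ref{th:old2} only detects whether the window is $o(\tmix)$. This appears to be new even on bounded-degree expanders. For the qualitative equivalence, less is needed.

\begin{theorem}[Sharpness of the varentropy criterion]\label{th:main}
Assume that
\begin{equation}\label{A}
1+m(s)\ll\gamma\,\tmix\qquad\text{for every sequence of times }s\ll\tmix.
\end{equation}
Then cutoff is equivalent to \eqref{VC}. Condition \eqref{A} holds whenever $\kappa$ is bounded, and in particular whenever $h$ and $1/\gamma$ are bounded.
\end{theorem}

\begin{remark}[Examples]
If $K$ is doubly stochastic, then $h$ is the largest entropy of a row of $K$. Theorem \ref{th:main} therefore covers the walks induced on the finite quotients of a Kazhdan group by any generating measure of finite entropy, whose support may be infinite and non-symmetric. For simple random walk on a graph, or on an Eulerian digraph, $h$ is the largest average of $\log\deg$ over an out-neighborhood, so the degrees need not be bounded. Finally, \eqref{A} is invariant under a linear change of time, and does not require $\gamma$ to be bounded below.
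\end{remark}

On bounded-degree expanders, \eqref{VC} takes the form \eqref{VClog} below, as noted in \cite{SalezAHL}. This form of the criterion persists for growing degrees, and in particular on all non-bipartite Ramanujan graphs with degree between $3$ and $|\cX|^{o(1)}$.

\begin{corollary}[Expanders of growing degree]\label{co:degree}
Consider simple random walks on $\Delta$-regular graphs with $\log\Delta\ll\log|\cX|$. Assume that all non-trivial eigenvalues of $K$ have modulus at most $\Delta^{-c}$, for a constant $c>0$. Then cutoff occurs if and only if
\begin{equation}\label{VClog}
\forall\varepsilon\in(0,1),\qquad\vkl(\tmix(\varepsilon))\ll(\log|\cX|)^2.
\end{equation}
\end{corollary}

If the starting point is typical rather than worst-case, no assumption on individual transitions is required. Take $X_0\sim\pi$, and let $\bdtv(t)$, $\bdkl(t)$ and $\bvkl(t)$ be the total variation distance, relative entropy and varentropy of the law of $(X_0,X_t)$ with respect to $\pi\otimes\pi$. Thus $\bdtv=\sum_o\pi(o)\dtv^{\delta_o}$. We define $\btmix$ and \emph{average cutoff} by using $\bdtv$ in place of $\dtv$. For transitive chains, these notions coincide with the worst-case ones.

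\begin{theorem}[Typical starting point]\label{th:typical}
For any sequence of chains, average cutoff implies $\bvkl(\btmix(\varepsilon))\ll(\log|\cX|)^2$ for all $\varepsilon\in(0,1)$. If $\log|\cX|=O(\gamma\,\btmix)$, then average cutoff is equivalent to \eqref{VC} for $\btmix$ and $\bvkl$. In particular, cutoff is equivalent to \eqref{VC} for all transitive chains with $\tmix\asymp\gamma^{-1}\log|\cX|$.
\end{theorem}

It was hoped in \cite{SalezAHL} that \eqref{VC} might underlie every instance of cutoff. Our last results show that it does not, and that none of the three assumptions of Theorem \ref{th:old2} can simply be deleted.

\begin{theorem}[Limits of the varentropy approach]\label{th:counter}
Let $\delta_n,\gamma_n\in(0,2^{-7}]$ satisfy $\min(\delta_n,\gamma_n)\to0$. There are reversible matrices $K_n$ and $K_n'$, on a common state space which may be chosen arbitrarily large for each $n$, with the following properties.
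\begin{enumerate}[(i)]
\item Both matrices satisfy $\delta\ge\delta_n$ and $\gamma\ge\gamma_n$.
\item The sequence $(K_n)$ exhibits cutoff, the sequence $(K_n')$ does not, and both violate \eqref{VC}.
\item There are intervals $J_n$ which, for each $\varepsilon$, eventually contain $\tmix(\varepsilon)$ and $\tmix'(\varepsilon)$, and on which $\dkl/\dkl'\to1$ and $\vkl/\vkl'\to1$ uniformly.
\end{enumerate}
\end{theorem}

In particular, the boundedness of $\kappa$ in Theorem \ref{th:main} cannot be replaced by $\kappa\le\omega(|\cX|)$, for any function $\omega$ tending to infinity. Item (iii) shows that beyond this point, the first-order asymptotics of entropy and varentropy around the mixing time no longer determine whether cutoff occurs.

\begin{proposition}[Non-symmetric supports]\label{pr:directed}
There is a sequence of chains with $\delta=1/4$ and $\gamma\ge1/8$ which exhibits cutoff but violates \eqref{VC}.
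\end{proposition}

These optimality statements concern classes of chains: an individual sequence can of course satisfy \eqref{VC} without satisfying \eqref{A}. We also stress that we do not settle the conjecture that bounded-degree vertex-transitive expanders exhibit cutoff \cite[Question 5]{LP}.

\section{Proofs}

We write $p:=\min\pi$, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable or of a function on $(\cX,\pi)$. We use three classical facts, see \cite{MT,SalezNotes}. First, $\|P_s^\star g\|_2\le e^{-\gamma s}\|g\|_2$ whenever $\pi(g)=0$, so that
\begin{equation}\label{spectral}
\dtv^{\delta_o}(s)\le\frac{e^{-\gamma s}}{2\sqrt{\pi(o)}}.
\end{equation}
Second, $2\dtv$ is sub-multiplicative, so that $\dtv(2\tmix)\le1/8$. Third, Cheeger's inequality states that $\gamma\ge\Phi^2/2$, where $\Phi$ is the minimum of $\vec\pi(A\times A^c)/\min\{\pi(A),\pi(A^c)\}$ over non-trivial sets $A$, and $\vec\pi(x,y):=\pi(x)K(x,y)$. By stationarity, this ratio is symmetric in $A$ and $A^c$.

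\subsection{The two-sided estimate}

We start with some facts about a single measure. Item (c) is a form of the reversed Pinsker inequality of \cite{SalezJEMS}.

\begin{lemma}[Static estimates]\label{lm:static}
Let $\nu,\pi$ be laws on a finite set, with $\pi$ fully supported. Set $d:=\dtv(\nu,\pi)$ and $I:=\log\frac{\nu}{\pi}(X)$, where $X\sim\nu$. Then,
\begin{enumerate}[(a)]
\item $\PP(I>a)\le d/(1-e^{-a})$ for all $a>0$, and in particular $\PP(I>1)\le2d$;
\item $\|I_-\|_2\le1$;
\item $1+\|I_+\|_2\le 3(1-d)^{-1/2}\,(1+\sqrt{\var(I)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from $d=\EE[(1-e^{-I})_+]$, and (b) from $u\log^2u\le1$ on $(0,1]$. For (c), set $\varepsilon:=1-d$ and $a:=\log(2/\varepsilon)$. By (a), $\PP(I\le a)\ge\varepsilon/2$, so $\var(I)\ge\frac\varepsilon2(\EE[I]-a)_+^2$. Since $\EE[I]\ge0$ and $a\le\sqrt{2/\varepsilon}$, we get
\[
1+\|I\|_2\le1+\EE[I]+\sqrt{\var(I)}\le\left(1+\sqrt{2/\varepsilon}\right)\left(1+\sqrt{\var(I)}\right).\qedhere
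\]
\end{proof}

The next lemma compares the upper tail of $I_t$ with the mixing profile after time $t$. Its first part is the truncation argument of \cite{SalezJEMS}, see also \cite[Remark 4]{Ozawa}. The second part replaces the Lipschitz estimate on $\log f_t$ used in \cite{SalezAHL}. The point is that only a lower bound on the increments of $I_t$ is needed, along the trajectory and with probability $1/2$.

\begin{lemma}[Tail comparison]\label{lm:tail}
For every initial law $\mu$, all $s,t\ge0$ and all $a\in\R$,
\begin{eqnarray}
\dtv^\mu(t+s)&\le&\PP(I_t>a)+\tfrac12e^{a/2-\gamma s},\label{tail1}\\
\PP\left(I_t>a+m(s)\right)&\le&2\,\PP(I_{t+s}>a),\label{tail2}\\
\PP\left(I_t>1+m(s)\right)&\le&4\,\dtv^\mu(t+s).\label{tail3}
\end{eqnarray}
\end{lemma}

\begin{proof}
Write $f_t=g+r$ with $g:=f_t\mathbf 1_{\{f_t\le e^a\}}$. Then $\pi(r)=\PP(I_t>a)$ and $\|g-\pi(g)\|_2\le e^{a/2}$. Since $f_{t+s}=P_s^\star f_t$ and $P_s^\star$ contracts $L^1$, we have
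\begin{equation}\label{split}
\dtv^\mu(t+s)\le\PP(I_t>a)+\tfrac12\left\|P_s^\star(g-\pi(g))\right\|_1,
\end{equation}
which gives \eqref{tail1}. Next, keeping a single term in the sum $f_{t+s}(y)=\sum_xP_s^\star(y,x)f_t(x)$ shows that, almost surely,
\[
I_{t+s}\ \ge\ I_t-\log\frac1{P_s^\star(X_{t+s},X_t)}.
\]
Conditionally on $X_t$, the logarithm is at most $m(s)$ with probability at least $1/2$. This proves \eqref{tail2}. Taking $a=1$ and using Lemma \ref{lm:static}(a) gives \eqref{tail3}.
\end{proof}

\begin{lemma}[Control on the information loss]\label{lm:loss}
For all $s\ge0$, we have $m(s)\le2+2(1+h)s$, and hence $\kappa\le6(1+h)/\gamma$. If the support is symmetric, then $h\le2\log(1/\delta)$. Finally, every chain satisfies
\begin{equation}\label{size}
\log\frac1p\le1+m(2\tmix).
\end{equation}
\end{lemma}

\begin{proof}
Write $X_s=Y_N$, where $(Y_i)$ is the discrete-time chain and $N$ is an independent Poisson variable with mean $s$, whose law we denote by $q$. Then
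\[
P_s^\star(X_s,X_0)\ge q(N)\prod_{i=1}^NK^\star(Y_i,Y_{i-1}).
\]
Comparing $q$ with the law $k\mapsto2^{-k-1}$ shows that its entropy is at most $1+s$. The non-negative variable $-\log P_s^\star(X_s,X_0)$ therefore has mean at most $1+s+hs$ from any starting point, and Markov's inequality bounds $m(s)$. The bound on $\kappa$ follows because $\gamma\le2$. Next, stationarity gives $\pi(x)\ge\pi(y)K(y,x)$. For a symmetric support, we thus have $K^\star(y,x)\ge K(y,x)K(x,y)\ge\delta^2$ whenever $K(x,y)>0$, as in \cite{SalezJEMS}. Lastly, start from a state of mass $p$, so that $I_0=\log(1/p)$ is deterministic. Then \eqref{size} follows from \eqref{tail3} with $t=0$ and $s=2\tmix$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Write $w:=w^\mu(t)$. Take $a=\gamma s$ in \eqref{tail1}, multiply by $2\gamma^2s$ and integrate over $s$. This gives $\gamma^2w^2\le\|(I_t)_+\|_2^2+4$, hence $1+\gamma w\le3+\|(I_t)_+\|_2$. The left inequality in \eqref{two} now follows from Lemma \ref{lm:static}(c).

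Conversely, suppose that $1+m(s)\le A+Bs$ for all $s\ge0$, where $A,B>0$. By \eqref{tail3},
\[
\EE\left[(I_t-A)_+^2\right]=B^2\int_0^\infty2s\,\PP(I_t>A+Bs)\dd s\le4B^2w^2.
\]
Together with Lemma \ref{lm:static}(b), this yields $\sqrt{\vkl^\mu(t)}\le\|I_t\|_2\le1+A+2Bw$. The choices $(A,B)=(\kappa,\kappa\gamma)$ and $(A,B)=(3,2+2h)$ give the two upper bounds.

Now let $K$ be transitive, so that $\pi$ is uniform and $P_s^\star(y,x)=P_s(x,y)$. Fix $s\ge0$ and set $a:=m(s)$. It is enough to find a law $\mu$ such that
\begin{equation}\label{goal}
1+\sqrt{\vkl^\mu(0)}\ge\frac{1+a}{3}\qquad\text{and}\qquad1+\gamma\,w^\mu(0)\le4(1+\gamma s).
\end{equation}
If $a<2$, we take $\mu=\pi$. If $a\ge2$, we use random coding, in the spirit of channel resolvability \cite{HV}. Write $P_s=Q+R$, where $Q$ retains the entries that are at most $e^{-a}$. By transitivity, each of $Q$ and $R$ has constant row sums, and by minimality of $m(s)$, those of $R$ are at most $1/2$. In particular $|\cX|e^{-a}\ge1/2$, so that
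\[
\ell:=\left\lceil|\cX|e^{-a}\right\rceil\le3|\cX|e^{-a}\le|\cX|/2.
\]
Let $\nu$ be the empirical measure of $\ell$ independent uniform points. The matrix $R^jQ$ has constant row sums, at most $2^{-j}$, and entries at most $2^{-j}e^{-a}$. Hence the signed measure $(\nu-\pi)R^jQ$ has total mass $0$, and by independence,
\[
\EE\left\|\frac{(\nu-\pi)R^jQ}{\pi}\right\|_2^2\le\frac{|\cX|}{\ell}\max_{x}\sum_y(R^jQ)(x,y)^2\le4^{-j}.
\]
Using the identity $P_{ks}=R^k+\sum_{j<k}R^jQP_{(k-1-j)s}$, we deduce that for every integer $k\ge0$,
\[
\EE\left[\dtv^\nu(ks)\right]\le2^{-k}+\sum_{j<k}2^{-j-1}e^{-\gamma(k-1-j)s}=\PP\left((J+1)s+Z>ks\right).
\]
Here $J$ and $Z$ are independent, $\PP(J=j)=2^{-j-1}$ for $j\ge0$, and $Z$ is exponential with rate $\gamma$. By monotonicity, $\EE[\dtv^\nu(u)]\le\PP((J+2)s+Z>u)$ for all $u\ge0$. Some realization of $\nu$ therefore satisfies
\[
w^\nu(0)\le\|(J+2)s+Z\|_2\le4s+2/\gamma.
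\]
Take $\mu:=(\nu+\pi)/2$. Then $w^\mu(0)\le w^\nu(0)$, which gives the second half of \eqref{goal}. The density $\mu/\pi$ is at least $|\cX|/(2\ell)$ on the support of $\nu$, whose $\mu$-mass is at least $1/2$. It equals $1/2$ on the complement, whose $\mu$-mass is at least $1/4$. Thus $\vkl^\mu(0)\ge\frac18\log^2(|\cX|/\ell)\ge(a-2)^2/9$, which gives the first half.
\end{proof}

\subsection{Characterizations of cutoff}

We will use the following consequence of cutoff, and its analogue for average cutoff: for each $\varepsilon$, there is a sequence of times $s$ such that
\begin{equation}\label{delay}
0<s\ll\tmix\qquad\text{and}\qquad\dtv(\tmix(\varepsilon)+s)\to0.
\end{equation}

\begin{lemma}[Cutoff forces concentration]\label{lm:nec}
Assume that cutoff occurs, and let $b=b_n$ be such that $1+m(s)\ll b$ whenever $s\ll\tmix$. Then $1+\sqrt{\vkl(\tmix(\varepsilon))}\ll b$ for all $\varepsilon\in(0,1)$.
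\end{lemma}

\begin{proof}
There is a fixed integer $k$ such that $m(2\tmix/k)\le b$ for all large $n$, since otherwise a diagonal extraction would contradict the assumption. Start from a state of mass $p$. Applying \eqref{tail2} $k$ times gives
\[
\PP(I_0>1+kb)\le2^k\,\PP(I_{2\tmix}>1)\le2^{k+1}\dtv(2\tmix),
\]
which tends to $0$ by cutoff. Since $I_0=\log(1/p)$ and $b\to\infty$, we obtain $\log(1/p)=O(b)$. Now let $t:=\tmix(\varepsilon)$, and take $s$ as in \eqref{delay}. From any starting point, $I_t\le\log(1/p)$. Hence Lemma \ref{lm:static}(b) and \eqref{tail3} yield
\[
\vkl(t)\le1+(1+m(s))^2+4\,\dtv(t+s)\log^2\frac1p\ \ll\ b^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The equivalence follows from Theorem \ref{th:old1} and from Lemma \ref{lm:nec} with $b=\gamma\,\tmix$. Suppose that $\kappa$ is bounded. By \eqref{size}, $\log|\cX|\le\kappa(1+2\gamma\,\tmix)$, so $\gamma\,\tmix\to\infty$. Since $1+m(s)\le\kappa(1+\gamma s)$, condition \eqref{A} holds. The last claim follows from Lemma \ref{lm:loss}.
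\end{proof}

\begin{proof}[Proof of Corollary \ref{co:degree}]
Set $T:=\log|\cX|/\log\Delta$, which tends to infinity. The function $g$ in \eqref{split} satisfies $\|K^k(g-\pi(g))\|_1\le\min\{2,\Delta^{-ck}e^{a/2}\}$ for all $k$. A Poisson variable with mean $s$ is less than $s/2$ with probability at most $4/s$, so
\begin{equation}\label{fast}
\dtv^\mu(t+s)\le\PP(I_t>a)+\frac4s+e^{a/2}\Delta^{-cs/2}.
\end{equation}
Taking $t=0$, $a=\log|\cX|$ and $s=2T/c$ shows that $\tmix=O(T)$. Since $h=\log\Delta$, Lemma \ref{lm:loss} gives $1+m(s)=O(1+s\log\Delta)$, and then \eqref{size} gives $\tmix\asymp T$. Thus Lemma \ref{lm:nec} applies with $b=\log|\cX|$, and cutoff implies \eqref{VClog}.

Conversely, assume \eqref{VClog} and let $t:=\tmix(\varepsilon)$. By Lemma \ref{lm:static}(c), $\|(I_t)_+\|_2\ll\log|\cX|$, uniformly in the starting point. For fixed $\theta>0$, apply \eqref{fast} with $s=\theta T$ and $a=\frac{c\theta}2\log|\cX|$ to get $\dtv(t+\theta T)\to0$. As $\varepsilon$ and $\theta$ are arbitrary, cutoff follows.
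\end{proof}

For a typical starting point, the role of \eqref{A} is played by the convexity of $\bdkl$. This property is classical, see \cite{KV} for groups and \cite[Chapter 4]{CT} in general, and we include the short argument.

\begin{proof}[Proof of Theorem \ref{th:typical}]
Let $X_0\sim\pi$ and $\bar I_t:=\log(P_t(X_0,X_t)/\pi(X_t))$. Lemma \ref{lm:static} applies to this variable, on the space $\cX^2$. Write $L:=\log|\cX|$, and let $\cI$ denote mutual information. By stationarity and the Markov property,
\[
\bdkl(u)-\bdkl(u+s)=\cI(X_s;X_{u+s})-\cI(X_0;X_{u+s})=\cI(X_s;X_{u+s}\mid X_0).
\]
The right-hand side is non-increasing in $u$, by the data processing inequality. Its values at $u=0,s,\ldots,\lfloor t/s\rfloor s$ add up to at most $\bdkl(0)\le L$. Consequently,
\begin{equation}\label{convex}
\forall s,t>0,\qquad\bdkl(t)\le\bdkl(t+s)+\frac st\,L.
\end{equation}
Next, we have $\bar I_u\le L+Z_u$, where $Z_u:=(-\log\pi(X_u)-L)_+$ satisfies $\PP(Z_u>z)\le e^{-z}$. It follows that
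\[
\bar I_u\le1+L\mathbf 1_{\{\bar I_u>1\}}+Z_u\qquad\text{and}\qquad(\bar I_u)_+\le\sqrt{L(\bar I_u)_+}+Z_u.
\]
By Lemma \ref{lm:static}(a) and (b), we deduce that
\[
\bdkl(u)\le2+2L\,\bdtv(u)\qquad\text{and}\qquad\sqrt{\bvkl(u)}\le3+\sqrt{L\,(1+\bdkl(u))}.
\]
Assume average cutoff, let $t:=\btmix(\varepsilon)$, and choose $s$ as in \eqref{delay}. The first inequality at $u=t+s$, together with \eqref{convex}, gives $\bdkl(t)\ll L$. The second then gives $\bvkl(t)\ll L^2$. This is the first claim, and it implies the averaged form of \eqref{VC} when $L=O(\gamma\,\btmix)$.

Conversely, the averaged form of \eqref{VC} and Lemma \ref{lm:static}(c) give $1+\|(\bar I_t)_+\|_2\ll\gamma t$ at $t=\btmix(\varepsilon)$. Fix $\theta>0$, and average \eqref{tail1} over the starting point, with $s=\theta t$ and $a=\gamma s$. We obtain $\bdtv((1+\theta)t)\to0$, which is average cutoff.
\end{proof}

\subsection{Counterexamples}

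Our building block is a many-lane version of Aldous' chain without cutoff, see \cite[Section 6]{CSC}. Fix $v\in(0,1)$, an integer $j\ge1$ and $\alpha\in[1/2,1]$. For large $T$, set
\[
\ell:=\lfloor vT\rfloor\qquad\text{and}\qquad\beta:=\log\frac{1+v}{1-v}.
\]
Take two copies of the complete binary tree of depth $j$, and join corresponding leaves by $2^j$ disjoint paths of length $\ell-2j$, called \emph{lanes}. Call the first root $o$, and attach to the second root a path of length $\ell$, called the \emph{stem}. The \emph{level} $|x|\in\{0,\ldots,2\ell\}$ of a vertex is its distance to $o$.

Let $Q$ be the chain which moves to a uniform lower neighbor with probability $(1+v)/2$ and to a uniform upper neighbor with probability $(1-v)/2$, staying put if there is no such neighbor. Declare one lane to be \emph{slow}, and set $r(x):=\alpha$ on it and $r(x):=1$ elsewhere. We define the generator $G=G(T,v,j,\alpha)$ by
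\[
G(x,y):=r(x)\,(Q-\Id)(x,y).
\]

\begin{lemma}[The lane chain]\label{lm:lanes}
As $T\to\infty$ with $v,j,\alpha$ fixed, the chain $\Id+G$ has the following properties.
\begin{enumerate}[(a)]
\item It is reversible, its non-zero off-diagonal entries are at least $(1-v)/8$, its Poincar\'e constant is at least $v^2/8$, and $-\log\pi(x)=\beta|x|+O(1)$ uniformly in $x$.
\item The distance $\dtv(\theta T)$ tends to $1$ if $\theta<2$, to $2^{-j}$ if $2<\theta<1+1/\alpha$, and to $0$ if $\theta>1+1/\alpha$.
\item If $\alpha=1/2$ and $T$ is large, then $\dkl(t)$ and $\sqrt{\vkl(t)}$ are at least $2^{-j}\beta\ell/25$ for all $t\in[2T,2.9T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_i\le2^j$ be the number of vertices at level $i$. Detailed balance holds for $\pi(x)$ proportional to $e^{-\beta|x|}/(r(x)N_{|x|})$, and the bound on the entries is clear. For $x\ne o$, we have $\sum_yG(x,y)(|x|-|y|)\ge v/2$. Multiply by $\pi(x)$ and sum over a set $A\not\ni o$. The terms with $x,y\in A$ cancel by reversibility, so $\vec\pi(A\times A^c)\ge\frac v2\pi(A)$. Cheeger's inequality completes the proof of (a).

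The level of the continuous-time $Q$-chain is a biased walk on a segment. By the law of large numbers, uniformly in the starting point $x$ and with probability $1-o(1)$, it stays within $o(T)$ of $(|x|-vt)_+$ for all $t\le4T$, and it hits $0$ at time $|x|/v+o(T)$. On this event, the part of the descent that lies between levels $\ell-o(T)$ and $o(T)$ takes place in a single lane. If $x$ is on the stem, the lane in which level $\lfloor\ell/2\rfloor$ is first visited is uniform by symmetry. Let $\xi$ be the indicator that it is the slow one.

Our chain is obtained from the $Q$-chain by slowing the clock by a factor $\alpha$ on the slow lane. Hence, with probability $1-o(1)$, its hitting time $\tau$ of $o$ satisfies
\[
\tau=\frac{|x|}{v}+\left(\frac1\alpha-1\right)T\xi+o(T)\quad\text{if }|x|\ge\ell,\qquad\quad\tau\le2T+o(T)\quad\text{if }|x|<\ell.
\]
By the strong Markov property and \eqref{spectral},
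\begin{equation}\label{hit}
\dtv^{\delta_x}(t+s)\le\PP_x(\tau>t)+\frac{e^{-\gamma s}}{2\sqrt{\pi(o)}}.
\end{equation}
Taking $s=\sqrt T$ gives the upper bounds in (b). For the lower bounds, start from the top of the stem. At time $\theta T$, the level is of order $T$ with probability $1-o(1)$ if $\theta<2$, and with probability $2^{-j}+o(1)$ if $2<\theta<1+1/\alpha$. Such levels have vanishing stationary mass.

Finally, let $\alpha=1/2$ and start from the top. Uniformly in $\theta\in[2,3]$, the variable $|X_{\theta T}|/\ell-\frac{3-\theta}2\xi$ tends to $0$ in probability, and hence in $L^2$ since it is bounded. For any law $\nu$ and $X\sim\nu$, we have $\PP(-\log\nu(X)>\log|\cX|+z)\le e^{-z}$, so $\|\log\nu(X)\|_2=O(\log T)$. In view of (a), we conclude that
\[
\left\|I_{\theta T}-\frac{3-\theta}{2}\,\beta\ell\,\xi\right\|_2=o(T).
\]
The mean and the standard deviation of $\xi$ are at least $2^{-j}$, and (c) follows.
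\end{proof}

When $j$ is large, the slow lane is almost invisible in total variation, but it can still carry a lot of information. We use it to hide the behavior of a second, independent chain.

\begin{proof}[Proof of Theorem \ref{th:counter}]
Set $v:=1-32\delta_n\ge3/4$ and $u:=\sqrt{32\gamma_n}\le1/2$. Since $\log(1/\delta_n)/\gamma_n\to\infty$, we can choose $j=j_n\to\infty$ so that
\begin{equation}\label{choice}
2^{-j}\log(1/\delta_n)\gg\gamma_n.
\end{equation}
Let $G_1:=G(T,v,j,1/2)$ and $G_2:=G(1.1T,u,1,\alpha)$, and consider the reversible stochastic matrix
\[
\Id+\tfrac14\left(G_1\otimes\Id+\Id\otimes G_2\right).
\]
We call it $K_n$ when $\alpha=1$, and $K_n'$ when $\alpha=2/3$. Its diagonal entries are at least $1/2$, its other non-zero entries are at least $(1-v)/32=\delta_n$, and its Poincar\'e constant is at least $u^2/32=\gamma_n$. This proves (i).

The parameter $T=T_n$ is chosen last, and may be arbitrarily large. Let $d_1,d_2$ be the worst-case distances of the two factors, so that $d_2(t)\le\dtv(4t)\le d_1(t)+d_2(t)$. By Lemma \ref{lm:lanes}(b), if $T_n$ grows fast enough, then $d_1(2.1T)\to0$, while $d_2(\theta T)$ has the following limits. For $\alpha=1$, the limit is $1$ if $\theta<2.2$ and $0$ if $\theta>2.2$. For $\alpha=2/3$, it is $1$ if $\theta<2.2$, it is $1/2$ if $2.2<\theta<2.75$, and it is $0$ if $\theta>2.75$. Hence $(K_n)$ exhibits cutoff and $(K_n')$ does not. Moreover, each of their mixing times eventually lies in $J_n:=[8T,11.6T]$.

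The worst-case entropy and varentropy of a product are the sums of those of its factors. By Lemma \ref{lm:lanes}(c), the entropy and the square root of the varentropy of the first factor are at least $c\,2^{-j}T\log(1/\delta_n)$ throughout $J_n$, for a universal $c>0$. For the second factor, both quantities are at most $1+\log(1/p_2)$, where $p_2$ is its smallest stationary mass. Since $\log\frac{1+u}{1-u}\le3u$, Lemma \ref{lm:lanes}(a) gives, for large $T$,
\[
1+\log(1/p_2)\le7u^2T=224\,\gamma_nT.
\]
By \eqref{choice}, the second factor is negligible. The first factor is common to $K_n$ and $K_n'$, so (iii) follows.

Finally, $d_2(2T)\ge1/2$ for large $n$, so by \eqref{spectral} the Poincar\'e constant of the second factor is at most $\log(1/p_2)/(4T)$. For both sequences we thus have $\gamma\,\tmix(\varepsilon)=O(\gamma_nT)\ll\sqrt{\vkl(\tmix(\varepsilon))}$, and \eqref{VC} fails.
\end{proof}

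\begin{proof}[Proof of Proposition \ref{pr:directed}]
On $\{0,\ldots,3n\}$, move up with probability $1/4$ and down with probability $3/4$, staying put if the move is impossible. Redirect the downward move from $n$ so that it leads to $0$. Then $\delta=1/4$. Balancing the stationary flows into and out of $\{0,\ldots,i\}$ gives $\pi(i+1)\le\pi(i)/3$, so that $\pi(0)\ge2/3$. If a set $A\not\ni0$ has minimum $i$, then $\vec\pi(A\times A^c)\ge\frac34\pi(i)\ge\frac12\pi(A)$. Hence $\gamma\ge1/8$.

Let $\tau$ be the hitting time of $0$. With probability $1-o(1)$, uniformly in the starting point $x$, we have $\tau\le2n+o(n)$ if $x<n$, and $\tau=2(x-n)+o(n)$ if $x\ge n$. In the second case, the chain remains in $B:=\{n,\ldots,3n\}$ before time $\tau$, and $\pi(B)\le3^{-n}$. Together with \eqref{hit} for $o=0$, this proves cutoff at time $4n$.

Now let $t:=\tmix(1/2)$, so that $\dtv(t)=1/2$. By \eqref{hit} with $s=16$, some $x$ satisfies $\PP_x(\tau>t-16)\ge1/4$, and $x\in B$ if $n$ is large. With probability $e^{-16}$, the clock does not ring during $[t-16,t]$. Therefore
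\[
\PP_x(I_t>n)\ge\PP_x(X_t\in B)-e^n\pi(B)\ge\tfrac14e^{-16}-o(1).
\]
By Lemma \ref{lm:static}(c), $\sqrt{\vkl(t)}$ is at least of order $n$. Since $\gamma t=O(n)$, the criterion \eqref{VC} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
D. Aldous and P. Diaconis.
\newblock Shuffling cards and stopping times.
\newblock {\em Amer. Math. Monthly}, 93:333--348, 1986.

\bibitem{BHS}
G. Blachar, J. Hermon, and J. Salez.
\newblock Cutoff on abelian groups.
\newblock arXiv:2611.23180, 2026.

\bibitem{CSC}
G.-Y. Chen and L. Saloff-Coste.
\newblock The cutoff phenomenon for ergodic Markov processes.
\newblock {\em Electron. J. Probab.}, 13:26--78, 2008.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas.
\newblock {\em Elements of information theory}.
\newblock Wiley, second edition, 2006.

\bibitem{DS}
P. Diaconis and M. Shahshahani.
\newblock Generating a random permutation with random transpositions.
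\newblock {\em Z. Wahrsch. Verw. Gebiete}, 57(2):159--179, 1981.

\bibitem{HV}
T.~S. Han and S. Verd\'u.
\newblock Approximation theory of output statistics.
\newblock {\em IEEE Trans. Inform. Theory}, 39(3):752--772, 1993.

\bibitem{HHPS}
J. Hermon, X. Huang, F. Pedrotti, and J. Salez.
\newblock Concentration of information on discrete groups.
\newblock arXiv:2409.16869, 2024.

\bibitem{KV}
V.~A. Kaimanovich and A.~M. Vershik.
\newblock Random walks on discrete groups: boundary and entropy.
\newblock {\em Ann. Probab.}, 11(3):457--490, 1983.

\bibitem{LP}
D.~A. Levin and Y. Peres.
\newblock {\em Markov chains and mixing times}.
\newblock American Mathematical Society, second edition, 2017.

\bibitem{MT}
R. Montenegro and P. Tetali.
\newblock Mathematical aspects of mixing times in Markov chains.
\newblock {\em Found. Trends Theor. Comput. Sci.}, 1(3), 2006.

\bibitem{Okamura}
K. Okamura.
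\newblock Cutoff on non-negatively curved chains without symmetric support condition.
\newblock arXiv:2609.28518, 2026.

\bibitem{Ozawa}
N. Ozawa.
\newblock An entropic proof of cutoff on Ramanujan graphs.
\newblock {\em Electron. Commun. Probab.}, 25:Paper No. 77, 2020.

\bibitem{PS25}
F. Pedrotti and J. Salez.
\newblock A new cutoff criterion for non-negatively curved chains.
\newblock arXiv:2501.13079, 2025.

\bibitem{PS26}
F. Pedrotti and J. Salez.
\newblock The local product condition implies cutoff.
\newblock arXiv:2607.05345, 2026.

\bibitem{SalezJEMS}
J. Salez.
\newblock Cutoff for non-negatively curved Markov chains.
\newblock {\em J. Eur. Math. Soc.}, 26(11):4375--4392, 2024.

\bibitem{SalezAHL}
J. Salez.
\newblock The varentropy criterion is sharp on expanders.
\newblock {\em Ann. H. Lebesgue}, 7:239--250, 2024.

\bibitem{SalezNotes}
J. Salez.
\newblock Modern aspects of Markov chains: entropy, curvature and the cutoff phenomenon.
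\newblock arXiv:2508.21055, 2025.

\end{thebibliography}
\end{document}
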